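\documentclass{amsart}

\usepackage{amssymb, amsmath, amsfonts, hyperref, enumerate}
\usepackage{a4wide}

\newcommand{\m}{\mathcal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title[]{A short proof of the failure of almost uniform convergence for
noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Ricard proved that a noncommutative martingale bounded in $L_p$,
$1\leq p<2$, need not converge almost uniformly. We give a short proof of
their theorem. The martingale differences are taken to be rows of matrix
units with independent phases, and one application of H\"older's inequality
shows that they do not tend to zero almost uniformly. A single example works
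for all $p<2$, and also for ergodic averages.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a noncommutative probability space $(\m M,\tau)$, almost everywhere
convergence of a sequence $(Y_n)$ to $Y$ is replaced by the conclusion of
Egorov's theorem. One asks for projections $e$, with $\tau(1-e)$ arbitrarily
small, such that
$$\|(Y_n-Y)e\|_\infty\to 0\qquad\text{or only}\qquad
\|e(Y_n-Y)e\|_\infty\to 0 .$$
The first mode of convergence is called \emph{almost uniform} (a.u.) and the
second \emph{bilateral almost uniform} (b.a.u.). Lance \cite{Lan76} obtained
the a.u. convergence of the ergodic averages
$$M_n(T)(x)=\frac1n\sum_{s=0}^{n-1}T^sx$$
for a trace preserving $*$-automorphism $T$ and $x\in\m M$. For data in $L_1$,
b.a.u. convergence is due to Cuculescu \cite{Cuc71} for martingales and to
Yeadon \cite{Yea77} for ergodic averages. The maximal inequalities developed
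later \cite{Jun02, DeJu04, JuXu07} lead to a.u. convergence in both settings
for data in $L_p$ with $p\geq2$.

Hong and Ricard \cite[Theorem 1.1]{HoRi} showed that this fails for every
$1\leq p<2$. They first bound from below a one-sided maximal function of a
rank one matrix along the filtration $M_n\oplus\ell_\infty^{N-n}$, by means of
$L_q$-estimates for triangular matrices with $q<\frac12$. They then add up
infinitely many such matrices and isolate each of them by a symmetrization
argument. The purpose of this note is to give a proof that needs neither
step. It yields their theorem in a slightly stronger form, with an example
that does not depend on $p$.

\begin{thm}\label{thm:main}
There are a noncommutative probability space $(\m M,\tau)$, an increasing
sequence of von Neumann subalgebras $\m M_n$ with conditional expectations
$\m E_n$, and an element $\m X\in\bigcap_{1\leq p<2}L_p(\m M)$ such that
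$(\m E_n(\m X))_{n\geq0}$ does not converge almost uniformly. Moreover,
$\sup_n\|\m E_n(\m X)e\|_\infty=\infty$ for every nonzero projection
$e\in\m M$.
\end{thm}

The idea is to look only at the martingale differences. In $M_N$ with its
normalized trace, a row of $N$ unimodular entries has $L_p$-norm
$N^{\frac12-\frac1p}$, which is small when $p<2$. Yet the right supports of
its entries add up to the identity, so a nonzero projection cannot make all
the entries small from the right. We reveal the entries one at a time, row
after row. Different rows then occupy different times and do not interfere.

The ingredients are familiar. A row of matrix units with random signs is the
standard example separating the row and column square functions in the
Khintchine and Burkholder--Gundy inequalities of \cite{LPP91, PiXu97}. The
right supports of our differences form the classical sequence of sliding
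dyadic intervals. Chilin and Litvinov \cite[Example 3.1]{ChLi} used
projections that tend to $0$ in trace but not a.u. to show that a.u.
convergence does not pass to adjoints, and our differences form a sequence of
this kind. What we add is the observation that such a sequence can be the
difference sequence of a martingale converging in $L_p$ for all $p<2$. That a
counterexample must exist in the row Hardy space $H_p^r$, $1<p<2$, was deduced
in \cite{HoRi} from \cite{HJP16}; ours is explicitly in that space.
Unboundedness on every nonzero projection appears, for Rota's theorem and
b.a.u. convergence, in the work of Ghorui, Mondal and Ray \cite{GMR}.

In Section \ref{sec:erg} we use the same $\m X$ to recover the
counterexamples of \cite[Section 6]{HoRi} for ergodic averages.

\section{Preliminaries}

Throughout, $\m M$ is a von Neumann algebra with a faithful normal tracial
state $\tau$. We write $L_0(\m M)$ for the measurable operators and
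$L_p(\m M)$ for the noncommutative $L_p$-spaces, see \cite{PiXu03}. For
$1\leq p<\infty$ we need only the formula
$\|x\|_p^p=\tau\big((x^*x)^{p/2}\big)=\tau\big((xx^*)^{p/2}\big)$, H\"older's
inequality
$$|\tau(x^*y)|\leq\|x\|_1\|y\|_\infty,$$
and the fact that trace preserving conditional expectations and
$*$-automorphisms extend to contractions of $L_p(\m M)$.

\begin{defn}\label{def:au}
A sequence $(Y_n)$ in $L_0(\m M)$ converges almost uniformly to
$Y\in L_0(\m M)$ if each $\varepsilon>0$ admits a projection $e\in\m M$ with
$\tau(1-e)<\varepsilon$ and $\|(Y_n-Y)e\|_\infty\to0$.
\end{defn}

Taking $\varepsilon=1$ and using the triangle inequality, we get the necessary
condition that our example will violate.

\begin{lem}\label{lem:cauchy}
If $(Y_n)$ converges almost uniformly, there is a nonzero projection
$e\in\m M$ such that $\|(Y_n-Y_{n-1})e\|_\infty\to0$.
\end{lem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

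Let $\m R=\overline{\bigotimes}_{i\geq1}M_2$ be the hyperfinite
$\mathrm{II}_1$ factor. For $k\geq1$, its first $k$ tensor factors form a
unital copy $\m R_k$ of $M_{2^k}$, with matrix units $e^{(k)}_{i,j}$,
$0\leq i,j<2^k$. Thus
$$\sum_{j}e^{(k)}_{j,j}=1\qquad\text{and}\qquad
\tau\big(e^{(k)}_{j,j}\big)=2^{-k}.$$
Let $z_1,z_2,\dots$ be the coordinates of $\mathbb T^{\mathbb N}$, equipped
with its Haar probability measure, and put
$$\m M=L_\infty(\mathbb T^{\mathbb N})\,\overline{\otimes}\,\m R$$
with the product trace. Let $\m M_n$, $n\geq0$, be generated by $\m R$ and
$z_1,\dots,z_n$. The conditional expectation $\m E_n$ is integration in the
variables $z_l$, $l>n$.

The intervals $I_k=\{2^k,\dots,2^{k+1}-1\}$, $k\geq1$, partition the integers
$n\geq2$. We define
$$d_n=k\,z_n\,e^{(k)}_{0,j}\quad\text{for }n=2^k+j\in I_k,\qquad\qquad
X_k=\sum_{n\in I_k}d_n .$$

\begin{prop}\label{prop:key}
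For all $k\geq1$ and $1\leq p<\infty$,
\begin{equation}\label{eq:small}
\|X_k\|_p=k\,2^{k(\frac12-\frac1p)},
\end{equation}
and for every projection $e\in\m M$,
\begin{equation}\label{eq:large}
\max_{n\in I_k}\|d_ne\|_\infty\geq k\,\tau(e).
\end{equation}
\end{prop}

The proposition is proved in the next section; let us deduce the theorem. By
\eqref{eq:small}, the series
$$\m X=\sum_{k\geq1}X_k$$
converges absolutely in $L_p(\m M)$ for every $1\leq p<2$. Since
$\m E_n(d_l)$ equals $d_l$ for $l\leq n$ and $0$ for $l>n$, we have
$$\m E_n(\m X)=\sum_{2\leq l\leq n}d_l,\qquad\text{so}\qquad
\m E_n(\m X)-\m E_{n-1}(\m X)=d_n\quad(n\geq2).$$
By \eqref{eq:large}, the sequence $(d_ne)$ is unbounded for every nonzero
projection $e$. Hence $(\m E_n(\m X)e)$ is unbounded, and by Lemma
\ref{lem:cauchy} the martingale does not converge almost uniformly. \qed

\section{Proof of the estimates}

\begin{proof}[Proof of Proposition \ref{prop:key}]
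As $|z_n|=1$, multiplying matrix units gives
$$X_kX_k^*=k^2\,2^k\,e^{(k)}_{0,0}\qquad\text{and}\qquad
d_n^*d_n=k^2\,e^{(k)}_{j,j}\quad(n=2^k+j\in I_k).$$
The first identity gives \eqref{eq:small}. The second shows that
$\|d_n\|_1=k2^{-k}$ for $n\in I_k$ and that $\sum_{n\in I_k}d_n^*d_n=k^2\,1$.
By H\"older's inequality,
$$k^2\,\tau(e)=\sum_{n\in I_k}\tau(d_n^*\,d_ne)
\leq\sum_{n\in I_k}\|d_n\|_1\,\|d_ne\|_\infty
\leq k\max_{n\in I_k}\|d_ne\|_\infty ,$$
which is \eqref{eq:large}.
\end{proof}

Theorem \ref{thm:main} is now proved. We record three complements.

\begin{rk}\label{rk:sa}
The example can be taken self-adjoint, as it is in \cite{HoRi}. Indeed
$\sum_{n\in I_k}d_n^*d_n^*=k^2\,\overline{z}_{2^k}^{\,2}\,e^{(k)}_{0,0}$ has
$L_1$-norm $k^22^{-k}$, so that
$$k^2\big(\tau(e)-2^{-k}\big)
\leq\Big|\sum_{n\in I_k}\tau\big(d_n^*(d_n+d_n^*)e\big)\Big|
\leq k\max_{n\in I_k}\|(d_n+d_n^*)e\|_\infty .$$
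Hence $\m X+\m X^*$ also satisfies the conclusions of Theorem \ref{thm:main}.
\end{rk}

\begin{rk}
We have $\sum_nd_nd_n^*=\sum_kk^22^ke^{(k)}_{0,0}$. For $1\leq p<2$, the
$\frac p2$-triangle inequality gives
$\|\sum_nd_nd_n^*\|_{p/2}^{p/2}\leq\sum_kk^p2^{k(\frac p2-1)}<\infty$. This
means that $\m X$ belongs to the row Hardy space $H_p^r(\m M)$ of
\cite{PiXu97}.
\end{rk}

\begin{rk}
Theorem \ref{thm:main} holds in $\m R$ itself, for the dyadic filtration
$(\m R_n)$. Replace $z_n$ by the unitary $\mathrm{diag}(1,-1)$ placed in the
$n$-th tensor factor. For $n\in I_k$ we have $n>k$, so this unitary commutes
with $\m R_k$, and $d_n$ is an element of $\m R_n$ whose conditional
expectation onto $\m R_{n-1}$ vanishes. The proof is otherwise unchanged.
\end{rk}

\section{Ergodic averages}\label{sec:erg}

As in \cite{HoRi}, we approximate conditional expectations by a sparse
subsequence of ergodic averages, an idea that goes back to Neveu and
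Dang-Ngoc \cite{Da79}. Here the $d_n$ are eigenvectors of a rotation, which
makes the approximation explicit.

\begin{thm}\label{thm:erg}
Let $\m M$ and $\m X$ be as in Section \ref{sec:proof}. There is a trace
preserving $*$-automorphism $T$ of $\m M$ such that
$(M_n(T)(\m X))_{n\geq1}$ does not converge almost uniformly. The same is
true with $\m X+\m X^*$ in place of $\m X$.
\end{thm}

\begin{proof}
Put $\omega_l=\exp(2\pi i/l!)$. Let $T$ be induced by the rotation
$(z_l)\mapsto(\omega_lz_l)$ of $\mathbb T^{\mathbb N}$ and by the identity of
$\m R$. Then $Td_l=\omega_ld_l$, so for $n\geq1$,
$$M_{n!}(T)(d_l)=c_{n,l}\,d_l,\qquad
c_{n,l}=\frac1{n!}\sum_{s=0}^{n!-1}\omega_l^s .$$
If $2\leq l\leq n$, then $\omega_l\neq1$ and $\omega_l^{n!}=1$, so
$c_{n,l}=0$. If $l>n$, averaging the bound $|\omega_l^s-1|\leq2\pi s/l!$ gives
$|c_{n,l}-1|\leq\pi\,n!/l!$. Applying $M_{n!}(T)$ to the series defining
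$\m X$, we obtain
$$M_{n!}(T)(\m X)=\m X-\m E_n(\m X)+Z_n,\qquad
Z_n=\sum_{l>n}(c_{n,l}-1)\,d_l .$$
Since $\|d_l\|_\infty\leq l$, the last series converges absolutely in $\m M$,
and
$$\|Z_n\|_\infty\leq\pi\sum_{l>n}\frac{n!}{(l-1)!}\leq2\pi .$$
Therefore, for $n\geq2$,
\begin{equation}\label{eq:erg}
\big\|M_{(n-1)!}(T)(\m X)-M_{n!}(T)(\m X)-d_n\big\|_\infty
=\|Z_{n-1}-Z_n\|_\infty\leq4\pi .
\end{equation}
By \eqref{eq:large} and \eqref{eq:erg}, the sequence
$\big(M_{(n-1)!}(T)(\m X)-M_{n!}(T)(\m X)\big)e$ does not tend to $0$ in norm
for any nonzero projection $e$. Lemma \ref{lem:cauchy} shows that the
subsequence $(M_{n!}(T)(\m X))$ does not converge a.u., and so neither does
the whole sequence. For $\m X+\m X^*$, add to the operator in \eqref{eq:erg}
its adjoint and use Remark \ref{rk:sa} instead of \eqref{eq:large}.
\end{proof}

\end{document}
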